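\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\hgt}{ht}

\title[Hadamard partitioned difference families]
{Ternary Splitting and Infinite Classes of\\
Hadamard Partitioned Difference Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Hadamard partitioned difference family is a partition of a group of order
$v$ in which every nonzero element occurs exactly $v/2$ times as a difference
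within a block. Those with two blocks come from Hadamard difference sets and
are called elementary. Buratti and Naki\'c raised the problem of finding an
infinite class of non-elementary examples; four parameter sets were known,
all with $v\le40$. We solve this problem for every number of blocks: for all
$t\ge3$ and $a\ge t-2$, there is an abelian example of order $4\cdot9^a$ with
exactly $t$ blocks. We also construct cyclic partitioned difference families
with block sizes $1,q,\dots,q^{m-1}$ whenever $q$ is a prime power and $m\ge2$
is a power of two. This answers a question of Naki\'c for these parameters,
and $q=3$ gives infinitely many cyclic Hadamard families. A third
construction gives Hadamard families of order $2^n$ for every odd $n\ge17$.
The constructions are explicit, and each is verified by an exact count of
label collisions.
\end{abstract}

\maketitle

\section{Introduction}

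Let $G$ be a group of order $v$, written additively. A partitioned
difference family (PDF) of index $\lambda$, as introduced by Ding and
Yin~\cite{DingYin}, is a partition
\[
  G=A_1\sqcup\cdots\sqcup A_t
\]
into nonempty blocks such that every $h\ne0$ has exactly $\lambda$
representations $h=y-x$ with $x$ and $y$ in a common block.
Buratti~\cite{Buratti} calls the family \emph{Hadamard} (an HPDF) if
$v=2\lambda$, and shows that each HPDF generates infinitely many further
PDFs. A Hadamard difference set and its complement form an HPDF. These
\emph{elementary} families are precisely the HPDFs with two
blocks~\cite[Section~2]{Nakic}.

Buratti raised the problem of finding another class of HPDFs and gave one
non-elementary example, of order $32$ with block sizes $[2,2,6,22]$.
Naki\'c~\cite{Nakic} added the block sizes $[1,1,1,2,2,17]$, $[3,9,24]$, and
$[1,3,9,27]$, in groups of orders $24$, $36$, and $40$. Only the last of
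these examples is cyclic. She asked whether, for given $q$ and $n$, there is
a PDF with block sizes $1,q,\dots,q^{2n-1}$, noting that the case $q=3$ would
supply the first infinite non-elementary class~\cite[Section~8]{Nakic}. We
know of no non-elementary HPDF of order greater than $40$ in the literature.

Our main construction takes place in $K\times R^2$, where $|K|=4$ and $R$ is
a ring such as $\Z/3^a\Z$. We label $R$ recursively along its chain of
ideals, and pull a labelling back to each of the four copies of $R^2$, using
a different direction for each copy. Under a nonzero translation of $R^2$,
the probability that a point keeps its label falls short of $1/2$ on three
copies and exceeds $1/2$ on the fourth. The four probabilities add up to
\[
  3\Bigl(\frac12-\frac{3}{2\cdot9^{d}}\Bigr)
  +\Bigl(\frac12+\frac{9}{2\cdot9^{d}}\Bigr)=2,
\]
where $d$ depends on the translation. This cancellation does not depend on
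the number of labels, and the recursion allows one new label at each level.

We obtain three infinite classes.
\begin{enumerate}[label=(\roman*),leftmargin=*]
  \item For every $t\ge3$ and every $a\ge t-2$, the groups
        $K\times\Z_{3^a}^2$ and $K\times\Z_3^{2a}$ with $|K|=4$ have HPDFs
        with exactly $t$ blocks (Theorem~\ref{thm:main}).
  \item Naki\'c's question has a positive answer, in a cyclic group, for
        every prime power $q$ and every power of two $n$
        (Theorem~\ref{thm:cyclic}). In particular, there is a cyclic HPDF of
        order $(3^{2^r}-1)/2$ for every $r\ge1$.
  \item For every odd $n\ge17$, some group of order $2^n$ has an HPDF with
        six blocks (Corollary~\ref{cor:two-groups}).
\end{enumerate}

Each construction adapts a classical source of difference sets. With two
labels, (i) gives Hadamard difference sets in groups treated by
Turyn~\cite{Turyn} and by Arasu, Davis, Jedwab, and Sehgal~\cite{ADJS}. The
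idea of assembling such a set in $K\times\Z_{3^a}^2$ from four families of
cosets of cyclic subgroups is due to the latter authors. What we add is a
recursive condition on the labels that works for any number of blocks. The
step used in (ii) composes a partition with Bose's affine difference
set~\cite{Bose}, in the manner of Gordon, Mills, and Welch~\cite{GMW};
Naki\'c had already observed a relative difference set inside her example of
order $40$. In (iii) we distribute translates of Buratti's example evenly
over a spread, as Dillon~\cite{Dillon} and Kantor~\cite{Kantor} distribute
the values of a bent function.

PDFs are also studied under the name of zero-difference balanced
functions~\cite{Ding,BJ}, and they are used to construct resolvable linear
spaces~\cite{BJ2}. The usual composition methods, based on difference
matrices~\cite{BYW,LWG}, enlarge the group while keeping most block sizes
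fixed, and Buratti's construction doubles those sizes. An HPDF must have a
block containing more than half of the group, by~\eqref{eq:norm} below, so
its largest block has to grow in proportion to $v$.

\section{Definitions}

All groups are finite, and additive notation does not imply commutativity. A
\emph{labelling} of a set is a map to a finite set $I$ of labels. For a
labelling $L$ of a group $G$ and for $h\in G$, put
\[
  D_L(h)=\#\{x\in G:L(h+x)=L(x)\}.
\]
The nonempty fibres of $L$ form a PDF of index $\lambda$ exactly when
$D_L(h)=\lambda$ for all $h\ne0$. We call $L$ \emph{Hadamard} if this holds
with $\lambda=|G|/2$.

Let $(\e_i)_{i\in I}$ be the standard orthonormal basis of $\mathbb R^I$.
The \emph{count vector} of a labelling $L:X\to I$ is
$\sum_{x\in X}\e_{L(x)}$. If $L:X\to I$ and $L':Y\to I$ have count vectors
$n$ and $n'$, then
\begin{equation}\label{eq:pairs}
  \#\{(x,y)\in X\times Y:L(x)=L'(y)\}=\langle n,n'\rangle.
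\end{equation}
Sorting pairs by their difference shows that the count vector $k$ of a
Hadamard labelling of a group of order $v$ satisfies
\begin{equation}\label{eq:norm}
  \|k\|^2=v+(v-1)\frac v2=\frac{v(v+1)}2.
\end{equation}
Two count vectors are \emph{adjacent} if they differ by $\e_i-\e_j$ for some
$i\ne j$. Adjacent vectors with the same squared norm $M$ have inner product
$M-1$.

A \emph{ternary chain ring} of length $a\ge1$ is a finite commutative local
ring $R$ of order $3^a$ whose maximal ideal is principal, say $\pi R$, with
$R/\pi R\cong\F_3$. The two basic examples are
\[
  R=\Z/3^a\Z,\quad\pi=3,
  \qquad\text{and}\qquad
  R=\F_3[X]/(X^a),\quad\pi=X.
\]
The ideals of $R$ are $R_d=\pi^{a-d}R$ for $0\le d\le a$, and $|R_d|=3^d$.
The \emph{height} $\hgt(x)$ is the least $d$ with $x\in R_d$. Thus
$xR=R_{\hgt(x)}$, and $\pi R_d=R_{d-1}$ for $d\ge1$. The set $1+\pi R$ is a
multiplicative group.

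\begin{definition}
Every labelling of a coset of $R_0$, that is, of a single point, is
\emph{split}. For $d\ge1$, a labelling of a coset $C$ of $R_d$ is
\emph{split} if its restrictions to the three cosets of $R_{d-1}$ in $C$ are
split and have count vectors $n,n,n'$, in some order, with $n$ adjacent to
$n'$.
\end{definition}

\section{A ternary splitting lemma}

Fix a ternary chain ring $R$ of length $a$. The first lemma computes two
statistics that are the same for all split labellings.

\begin{lemma}[Ternary splitting]
\label{lem:split}
Let $\ell$ be a split labelling of a coset $C$ of $R_d$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
  \item The count vector of $\ell$ has squared norm $M_d=(9^d+1)/2$.
  \item Suppose that $d\ge1$ and $\hgt(\delta)=d$. Choose $i$ uniformly from
        $C$, and then $j$ uniformly from $i+\delta+R_{d-1}$. Then
        \[
          \Pr[\ell(i)=\ell(j)]=\frac12-\frac3{2\cdot9^d}.
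        \]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear for $d=0$. For $d\ge1$, let $n,n,n'$ be the count vectors
of the three subcosets. By induction, $\|n\|^2=\|n'\|^2=M_{d-1}$, so
$\langle n,n'\rangle=M_{d-1}-1$. Hence
\[
  \|2n+n'\|^2=9M_{d-1}-4=M_d.
\]
For (b), translation by $\delta$ permutes the three subcosets cyclically.
By~\eqref{eq:pairs}, the probability is
\[
  \frac{\langle n,n\rangle+2\langle n,n'\rangle}{3\cdot9^{d-1}}
  =\frac{3M_{d-1}-2}{3\cdot9^{d-1}}
  =\frac12-\frac3{2\cdot9^d}.\qedhere
\]
\end{proof}

The average in (b) is produced by a single translation once the labelling is
pulled back along
\[
  \varphi:R^2\to R,\qquad \varphi(x,y)=\frac{y}{1+\pi x}.
\]
The map $(x,y)\mapsto(x,\varphi(x,y))$ is a bijection of $R^2$. In
particular, every fibre of $\varphi$ has $3^a$ points.

\begin{lemma}[Pull-back collision law]
\label{lem:pullback}
Let $\ell$ be a split labelling of $R$, let $h=(\xi,\eta)\in R^2$ be nonzero,
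and put $d=\max\{\hgt(\xi),\hgt(\eta)\}$. For uniform $z\in R^2$,
\[
  \Pr\bigl[\ell(\varphi(z+h))=\ell(\varphi(z))\bigr]=
  \begin{dcases}
    \frac12-\frac3{2\cdot9^d}&\text{if }\hgt(\eta)=d,\\
    \frac12+\frac9{2\cdot9^d}&\text{if }\hgt(\eta)<d.
  \end{dcases}
\]
\end{lemma}

\begin{proof}
Write $z=(x,y)$ and $i=\varphi(z)$. Then $x$ and $i$ are independent and
uniform in $R$. Substituting $y=i(1+\pi x)$ gives
\[
  \varphi(z+h)=i+\frac{\delta(i)}{1+\pi(x+\xi)},
  \qquad \delta(i)=\eta-\pi\xi i.
\]
For $0\le s\le a$, let $T_s=\{i\in R:\hgt(\delta(i))=s\}$. If $i\in T_0$,
then $\varphi(z+h)=i$ and the two labels agree.

Now let $s\ge1$ and condition on a value $i\in T_s$. The element
$(1+\pi(x+\xi))^{-1}$ is uniform in $1+\pi R$, so $\varphi(z+h)$ is uniform
in
\[
  i+\delta(i)(1+\pi R)=i+\delta(i)+R_{s-1}.
\]
Moreover, $i'-i\in R_s$ implies
$\delta(i')-\delta(i)\in\pi R_s=R_{s-1}$. Thus $T_s$ is a union of cosets of
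$R_s$, on each of which $\delta$ is constant modulo $R_{s-1}$. The
restriction of $\ell$ to such a coset is split. By
Lemma~\ref{lem:split}(b), the labels agree with probability
$\frac12-\frac32\,9^{-s}$ conditionally on $i\in T_s$, whenever $T_s$ is
nonempty.

If $\hgt(\eta)=d$, then $\pi\xi i\in R_{d-1}$ for every $i$. Hence $T_d=R$,
which proves the first case. Otherwise $\hgt(\xi)=d$ and
$\eta\in R_{d-1}=\pi\xi R$, so $\delta(i)$ is uniform in $R_{d-1}$. This
ideal has one element of height $0$ and $2\cdot3^{s-1}$ elements of height
$s$ for $1\le s\le d-1$. The probability therefore exceeds $1/2$ by
\[
  \frac1{3^{d-1}}
  \left(\frac12-\sum_{s=1}^{d-1}2\cdot3^{s-1}\cdot\frac3{2\cdot9^s}\right)
  =\frac1{3^{d-1}}\left(\frac12-\sum_{s=1}^{d-1}\frac1{3^s}\right)
  =\frac9{2\cdot9^d}.\qedhere
\]
\end{proof}

It remains to produce split labellings with a prescribed number of labels.

\begin{lemma}[Adjacent split labellings]
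\label{lem:existence}
Let $2\le t\le a+2$, $I=\{1,\dots,t\}$, and $b=a-t+2$. There are split
labellings of $R$ with count vectors
\[
  N=\sum_{i=1}^{t-2}2\cdot3^{a-i}\,\e_i
    +\frac{3^b+1}2\,\e_{t-1}+\frac{3^b-1}2\,\e_t,
  \qquad
  N'=N-\e_{t-1}+\e_t.
\]
\end{lemma}

\begin{proof}
Let $\mathcal V_d$ be the set of count vectors of split labellings of a coset
of $R_d$. By translation, it does not depend on the coset. It contains
every $\e_j$ when $d=0$, and if $n,n'\in\mathcal V_{d-1}$ are adjacent, then
$2n+n'\in\mathcal V_d$. For $0\le d\le t-2$ and $d<j\le t$, put
\[
  n_{d,j}=\sum_{i=1}^{d}2\cdot3^{d-i}\,\e_i+\e_j.
\]
For fixed $d$ these vectors are pairwise adjacent, and
$n_{d,j}=2n_{d-1,d}+n_{d-1,j}$ for $d\ge1$. Induction gives
$n_{d,j}\in\mathcal V_d$.

Start with the pair $(n_{t-2,t-1},n_{t-2,t})$ and apply the operation
\[
  (n,n')\longmapsto(2n+n',\ n+2n')
\]
$b$ times. Each step takes an adjacent pair in $\mathcal V_{d-1}$ to a pair
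in $\mathcal V_d$ with the same difference and three times the sum. The
final pair lies in $\mathcal V_a$ and equals $(N,N')$.
\end{proof}

\section{Hadamard families with any number of blocks}

\begin{theorem}[Prescribed number of blocks]
\label{thm:main}
Let $K$ be a group of order four, let $R$ be a ternary chain ring of length
$a$, and let $2\le t\le a+2$. Then $K\times R^2$ has an HPDF with exactly
$t$ blocks, of sizes
\[
  8\cdot3^{2a-i}\quad(1\le i\le t-2),
  \qquad
  2\cdot3^{2a-t+2}+3^a,
  \qquad
  2\cdot3^{2a-t+2}-3^a.
\]
\end{theorem}

\begin{proof}
Index the four linear forms
\[
  z_1,\qquad z_2,\qquad z_1+z_2,\qquad z_1-z_2
\]
on $R^2$ as $y_\kappa$, $\kappa\in K$. Since $2$ is a unit, any two of them
are coordinates on $R^2$. For each $\kappa$, let $x_\kappa$ be one of the
three forms other than $y_\kappa$, and put
$\varphi_\kappa(z)=\varphi(x_\kappa(z),y_\kappa(z))$.

By Lemma~\ref{lem:existence}, we may choose split labellings $\ell_\kappa$ of
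$R$ whose count vectors $N_\kappa$ are $N'$ for $\kappa=0$ and $N$ for
$\kappa\ne0$. Define
\[
  L(\kappa,z)=\ell_\kappa(\varphi_\kappa(z)).
\]
The count vector of $L$ is $3^a(3N+N')$. Its $t$ entries are the stated
sizes, and all are positive. We must show that $D_L(g,h)=2\cdot9^a$ for
$(g,h)\ne(0,0)$.

Suppose first that $g=0$. Let $d\ge1$ be least with $h\in R_d\times R_d$.
An invertible change of coordinates preserves this number, so
\[
  \max\{\hgt(x_\kappa(h)),\hgt(y_\kappa(h))\}=d
  \qquad(\kappa\in K).
\]
The image of $h$ in $(R_d/R_{d-1})^2\cong\F_3^2$ is nonzero, and exactly one
of the four forms vanishes on it. Thus $\hgt(y_\kappa(h))<d$ for exactly one
$\kappa$. Lemma~\ref{lem:pullback} gives
\[
  D_L(0,h)=9^a\left(3\Bigl(\frac12-\frac3{2\cdot9^d}\Bigr)
  +\frac12+\frac9{2\cdot9^d}\right)=2\cdot9^a.
\]

Now suppose that $g\ne0$. Fix $\kappa$ and put $\kappa'=g+\kappa$. For
$i,j\in R$, the conditions $\varphi_\kappa(z)=i$ and
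$\varphi_{\kappa'}(z+h)=j$ are equivalent to
\[
  y_\kappa(z)-\pi i\,x_\kappa(z)=i,
  \qquad
  y_{\kappa'}(z+h)-\pi j\,x_{\kappa'}(z+h)=j.
\]
This is a linear system in $z$. Modulo $\pi$, its matrix has rows $y_\kappa$
and $y_{\kappa'}$, so its determinant is a unit and it has exactly one
solution. Hence $z\mapsto(\varphi_\kappa(z),\varphi_{\kappa'}(z+h))$ is a
bijection of $R^2$, and~\eqref{eq:pairs} gives
\[
  D_L(g,h)=\sum_{\kappa\in K}\langle N_\kappa,N_{g+\kappa}\rangle
  =2\|N\|^2+2\langle N,N'\rangle.
\]
By Lemma~\ref{lem:split}(a) and adjacency, this equals
$4M_a-2=2\cdot9^a$.
\end{proof}

\begin{corollary}[Infinite classes]
\label{cor:infinite}
For every $t\ge3$, infinitely many abelian groups have an HPDF with exactly
$t$ blocks. In particular, for every $u=3^a$ with $a\ge1$, there is an
abelian HPDF of order $4u^2$ with block sizes
\[
  \frac{8u^2}3,\qquad\frac{2u^2}3+u,\qquad\frac{2u^2}3-u.
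\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to $R=\Z/3^a\Z$ for each $a\ge t-2$. The
displayed sizes are those for $t=3$.
\end{proof}

This settles the existence of an infinite non-elementary class. The case
$u=3$ has the parameters of Naki\'c's example of order $36$. The first new
order is $324$, with block sizes $[216,63,45]$ and $[216,72,27,9]$.

\section{Cyclic groups and $2$-groups}

The groups in Theorem~\ref{thm:main} are noncyclic and have square order.
Neither feature is needed for an infinite class.

Let $q$ be a prime power and $F=\F_{q^m}$. A \emph{flag} in $F$ is a chain
of $\F_q$-subspaces
\[
  0=U_0\subset U_1\subset\cdots\subset U_m=F,
  \qquad\dim U_j=j.
\]
An element of $U_j\setminus U_{j-1}$ is said to have \emph{level} $j$. The
\emph{layers} $(U_j\setminus U_{j-1})/\F_q^*$ partition the cyclic group
$F^*/\F_q^*$ into blocks of sizes $1,q,\dots,q^{m-1}$. For $g\in F^*$, put
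\[
  A(g)=\#\{x\in F^*:x\text{ and }gx\text{ have the same level}\}.
\]
The layers form a PDF of index $\lambda$ if and only if
\begin{equation}\label{eq:layers}
  A(g)=(q-1)\lambda\qquad(g\in F\setminus\F_q).
\end{equation}

\begin{theorem}[Geometric block sizes]
\label{thm:cyclic}
Let $q$ be a prime power and let $m\ge2$ be a power of two. The cyclic group
of order $(q^m-1)/(q-1)$ has a PDF of index $(q^m-1)/(q+1)$ with block sizes
$1,q,\dots,q^{m-1}$, given by the layers of a flag in $\F_{q^m}$.
\end{theorem}

\begin{proof}
We construct, for $m=1,2,4,\dots$, a flag in $F=\F_{q^m}$ with
\begin{equation}\label{eq:flag-count}
  A(g)=\frac{(q-1)(q^m-1)}{q+1}\qquad(g\in F\setminus\F_q).
\end{equation}
For $m=1$ the condition is vacuous. Suppose that it holds for a flag $(U_j)$
in $F$. Put $Q=q^m$, let $F'$ be the quadratic extension of $F$, and choose
an $F$-linear surjection $\tau:F'\to F$ with kernel $F$. Extend the flag to
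$F'$ by
\[
  U_{m+j}=\tau^{-1}(U_j)\qquad(1\le j\le m).
\]
The level of $x\in F'\setminus F$ is then $m$ plus the level of $\tau(x)$.
Write $A'$ for the counting function of the extended flag.

Let $g\in F\setminus\F_q$. The elements of $F^*$ contribute $A(g)$ to
$A'(g)$. Since $\tau(gx)=g\tau(x)$ and every fibre of $\tau$ has $Q$
elements, those outside $F$ contribute $QA(g)$. Hence
\[
  A'(g)=(Q+1)A(g)=\frac{(q-1)(Q^2-1)}{q+1}.
\]

Let $g\in F'\setminus F$. Then $F\cap g^{-1}F=0$, so
$x\mapsto(\tau(x),\tau(gx))$ is a bijection from $F'$ to $F\times F$. For
$x\ne0$, the elements $x$ and $gx$ cannot both lie in $F$. They therefore
have the same level exactly when $\tau(x)$ and $\tau(gx)$ are nonzero and
have the same level. Thus
\[
  A'(g)=\sum_{j=1}^m(q^j-q^{j-1})^2=\frac{(q-1)(Q^2-1)}{q+1}.
\]
This proves~\eqref{eq:flag-count} for $2m$, and~\eqref{eq:layers} gives the
theorem.
\end{proof}

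\begin{corollary}[Cyclic Hadamard families]
\label{cor:cyclic}
For every $r\ge1$, the cyclic group of order $(3^{2^r}-1)/2$ has an HPDF with
block sizes $1,3,\dots,3^{2^r-1}$.
\end{corollary}

\begin{proof}
For $q=3$, the order in Theorem~\ref{thm:cyclic} is twice the index.
\end{proof}

The first three orders are $4$, $40$, and $3280$. The second has the
parameters of Naki\'c's cyclic example.

The construction in $2$-groups starts from two Hadamard labellings of one
group. They may define the same partition and differ only in the names of
its blocks.

\begin{theorem}[Spread product]
\label{thm:spread}
Let $E$ be a $2$-group of order $v$. Suppose that $L,L':E\to I$ are Hadamard
labellings whose count vectors satisfy $\langle k,k'\rangle=v(v-1)/2$. For
every power of two $Q\ge2v$, the group $E\times\F_Q^2$ has a Hadamard
labelling with count vector
\[
  \frac{Q(Q-1)}2\,(k+k')+Qk.
\]
\end{theorem}

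\begin{proof}
Let $S_0,\dots,S_Q$ be the one-dimensional subspaces of $\F_Q^2$. Put
$L_0=L$, and let $L_1,\dots,L_Q$ consist of $Q/(2v)$ copies of the list
\[
  x\mapsto L(x+g),\qquad x\mapsto L'(x+g)\qquad(g\in E).
\]
Define $\Lambda(x,z)=L_0(x)$ for $z\in S_0$, and $\Lambda(x,z)=L_i(x)$ for
$z\in S_i\setminus\{0\}$ and $i\ge1$. Then $\Lambda$ has the stated count
vector.

Fix $h\in E$ and put
\[
  C_{ij}=\#\{x\in E:L_i(x)=L_j(h+x)\}.
\]
Every $L_i$ is Hadamard, because left and right translations commute. So all
$C_{ii}$ have one value $\gamma$, equal to $v$ if $h=0$ and to $v/2$
otherwise. In particular, $D_\Lambda(h,0)=Q^2v/2$ for $h\ne0$.

For every $y\in E$ we have
$\sum_{j=1}^Q\e_{L_j(y)}=\frac Q{2v}(k+k')$. The hypothesis
and~\eqref{eq:norm} give
$\langle k,k+k'\rangle=\langle k',k+k'\rangle=v^2$. Consequently, with
$\sigma=Qv/2$,
\begin{equation}\label{eq:margins}
  \sum_{j=1}^QC_{ij}=\sum_{j=1}^QC_{ji}=\sigma
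  \qquad(0\le i\le Q).
\end{equation}

Now let $w\in S_s\setminus\{0\}$. If $z\notin S_s$, then $z\in S_i$ and
$z+w\in S_j$ for unique indices $i,j$, which are distinct and different from
$s$. Each such ordered pair arises from exactly one $z$, since
$\F_Q^2=S_i\oplus S_j$. The points with $z\notin S_s$ thus contribute the sum
of $C_{ij}$ over these pairs to $D_\Lambda(h,w)$.

If $s=0$, that sum is $Q(\sigma-\gamma)$ by~\eqref{eq:margins}, and the
points with $z\in S_0$ contribute $Q\gamma$. If $s\ge1$, the pairs with
$i,j\ge1$, the pairs containing the index $0$, and the points with $z\in S_s$
contribute, respectively,
\[
  (Q-2)(\sigma-\gamma),\qquad
  2\sigma-C_{0s}-C_{s0},\qquad
  (Q-2)\gamma+C_{0s}+C_{s0}.
\]
In both cases $D_\Lambda(h,w)=Q\sigma=Q^2v/2$.
\end{proof}

\begin{corollary}[Odd powers of two]
\label{cor:two-groups}
Let $n\ge17$ be odd and $Q=2^{(n-5)/2}$. Some group of order $2^n$ has an
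HPDF with block sizes
\[
  22Q^2,\quad4Q^2+2Q,\quad Q^2+Q,\quad Q^2+Q,\quad3Q^2-3Q,\quad Q^2-Q.
\]
\end{corollary}

\begin{proof}
By~\cite[Section~1]{Buratti}, a nonabelian group $E$ of order $32$ has an
HPDF with block sizes $22,6,2,2$. Label these blocks by $1,2,3,4$, in this
order, to obtain $L$, and by $1,5,2,6$ to obtain $L'$. Then
\[
  k=(22,6,2,2,0,0),\qquad k'=(22,2,0,0,6,2),
\]
and $\langle k,k'\rangle=496=32\cdot31/2$. Since $Q\ge64$,
Theorem~\ref{thm:spread} applies.
\end{proof}

These orders are not squares, so no group of such an order has an elementary
HPDF.

\section{Consequences and limits}

Buratti's construction~\cite{Buratti}, in the form stated
in~\cite[Section~7]{Nakic}, starts from an HPDF of order $v$ with block sizes
$k_1,\dots,k_t$. If every maximal prime-power divisor of $2s+1$ exceeds
$2\max_ik_i$, it produces a PDF of order $v(2s+1)$ and index $v$, with one
block of size $v$ and $s$ blocks of size $2k_i$ for each $i$. It can now be
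applied with any $t$. For example, if $u=3^a$ with $a\ge1$ and $2s+1$ is a
prime power greater than $16u^2/3$, Corollary~\ref{cor:infinite} yields a PDF
of order $4u^2(2s+1)$ with one block of size $4u^2$ and $s$ blocks of each of
the sizes $16u^2/3$ and $4u^2/3\pm2u$.

The Ding--Yin correspondence~\cite{DingYin} also turns each family above into
an optimal constant-composition code. The $v$ left translates of a Hadamard
labelling are words of length $v$ and composition $k$, at mutual distance
$v/2$. A code of length $v$, composition $k$, and minimum distance $d$ has
at most $vd/(vd-v^2+\|k\|^2)$ words when the denominator is
positive~\cite{LFVC}. For $d=v/2$, equation~\eqref{eq:norm} makes this bound
equal to $v$.

The restriction on $m$ in Theorem~\ref{thm:cyclic} cannot be removed by
choosing a different flag.

\begin{proposition}[Flag obstruction]
\label{prop:flag}
Let $q$ be a prime power and $m\ge2$. If the layers of some flag in
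$\F_{q^m}$ form a PDF in $\F_{q^m}^*/\F_q^*$, then $m$ is a power of two.
\end{proposition}

\begin{proof}
Put $v=(q^m-1)/(q-1)$. The index satisfies
$\lambda(v-1)=\sum_{i=0}^{m-1}q^{2i}-v$, whence $(q+1)\lambda=q^m-1$.
By~\eqref{eq:layers}, $A(g)$ is coprime to $q$ for every $g\notin\F_q$.

Multiplying the flag by a nonzero field element, we may assume that
$U_1=\F_q$. Let $F_j$ be the subfield generated by $U_j$, so that $F_1=\F_q$
and $F_m=\F_{q^m}$. If $m$ is not a power of two, then $[F_{j+1}:F_j]\ge3$
for some $j\ge1$. Choose $\beta\in U_{j+1}\setminus U_j$. Since
$F_{j+1}=F_j(\beta)$, the elements $1,\beta,\beta^2$ are linearly independent
over $F_j$. We count the $x$ for which $x$ and $\beta x$ both have level
$r$.

Suppose that $r\le j+1$, and write $x=y+c\beta$ with $y\in U_j$ and
$c\in\F_q$. The condition $y\beta+c\beta^2\in U_j+\F_q\beta$ forces $c=0$
and $y\in\F_q$. But then $x$ has level $1$ and $\beta x$ has level $j+1$.
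So these levels contribute nothing.

Suppose that $r\ge j+2$, and put $W_{r,s}=U_r\cap\beta^{-1}U_s$. By
inclusion--exclusion, level $r$ contributes
\[
  |W_{r,r}|-|W_{r-1,r}|-|W_{r,r-1}|+|W_{r-1,r-1}|.
\]
All four sets are $\F_q$-subspaces containing $1$, so each term is divisible
by $q$. Hence $q\mid A(\beta)$, a contradiction.
\end{proof}

The proposition concerns flags only. For $q\ge2$ and $n\ge2$, we leave open
whether other partitions realize the block sizes $1,q,\dots,q^{2n-1}$ when
$n$ is not a power of two or $q$ is not a prime power. We also do not decide
Naki\'c's other question, on single difference sets with
$v=2\lambda>4$~\cite[Section~8]{Nakic}, or determine all orders of HPDFs.

\section{Conclusion}

Non-elementary HPDFs exist in infinitely many abelian groups for every
number of blocks $t\ge3$. They also exist in infinitely many cyclic groups,
and in $2$-groups of every sufficiently large nonsquare order. The known
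parameter sets of orders $36$ and $40$ begin the first two classes, and the
known example of order $32$ generates the third. The example of order $24$
is the only one of the four that these constructions do not extend.

\end{document}
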